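\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Ninf}{\mathbb{N}_{\infty}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\muML}{\mu\mathrm{ML}}
\newcommand{\muC}{\mu_{C}\mathrm{ML}}
\newcommand{\muD}{\mu_{D}\mathrm{ML}}
\newcommand{\WMSO}{\mathrm{WMSO}}
\newcommand{\NMSO}{\mathrm{NMSO}}
\newcommand{\Frag}{\mathtt{Frag}}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}}}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\newcommand{\here}[1]{{\Downarrow}#1}
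\newcommand{\nada}{\varnothing}
\newcommand{\hE}{h^{\exists}}
\newcommand{\Yb}{\overline{Y}}

\title{The Power of the Weak without Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carreiro, Facchini, Venema and Zanasi proved that, over labelled transition
systems, the bisimulation-invariant fragment of weak monadic second-order logic
is the continuous modal $\mu$-calculus, and that of noetherian monadic
second-order logic is the alternation-free $\mu$-calculus. We prove both results
by one short argument that needs no parity automata, games or normal forms.
Trees are sorted into finitely many types, and each second-order quantifier is
turned into a single system of least fixpoint equations over these types. For
quantifiers over finite sets, no unknown of the system occurs under a box, and
this is the only difference between the two cases. The translations in both
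directions are effective.
\end{abstract}

\section{Introduction}

\subsection{Expressiveness modulo bisimilarity}

Many modal languages are exactly the part of some classical logic that cannot
tell bisimilar labelled transition systems (LTSs) apart. Write $L/{\bis}$ for the
bisimulation-invariant formulas of a logic $L$, and $\equiv$ for equality of
expressive power. Van Benthem~\cite{vB} showed that
$\mathrm{ML}\equiv\mathrm{FO}/{\bis}$. Janin and Walukiewicz~\cite{JW} obtained
the analogue for monadic second-order logic and the modal $\mu$-calculus:
\[
\muML\equiv\mathrm{MSO}/{\bis}\qquad\text{(over all LTSs).}
\]
Carreiro, Facchini, Venema and Zanasi~\cite{CFVZ} determined the effect of
restricting the set quantifiers. In \emph{weak} monadic second-order logic,
$\WMSO$, these range over finite sets. In the \emph{noetherian} variant, $\NMSO$,
they range over noetherian sets, which in a tree are the subsets of well-founded
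subtrees. The matching modal logics are the \emph{continuous} $\mu$-calculus
$\muC$ and the \emph{alternation-free} $\mu$-calculus $\muD$.

\begin{theorem}[{\cite[Theorem 1.1]{CFVZ}}]\label{t:main}
\begin{align}
\muC&\equiv\WMSO/{\bis}\qquad\text{(over all LTSs),}\\
\muD&\equiv\NMSO/{\bis}\qquad\text{(over all LTSs).}
\end{align}
\end{theorem}

The purpose of this paper is to give a short and self-contained proof of this
theorem.

\subsection{Types in place of automata}

The proof in~\cite{CFVZ} characterises each second-order logic by a class of
parity automata. It relies on normal forms for one-step logics, proved in a
companion paper~\cite{companion}, on a simulation theorem for each class, and on
translations between automata and fixpoint formulas. Its embedding of $\muD$ into
$\NMSO$ compares strategies in two infinite games. All of this can be avoided.
The only outside results in our proof of Theorem~\ref{t:main} are the
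Knaster--Tarski theorem, Beki\'c's principle and the bisimulation invariance of
$\muML$.

Call a set \emph{small} if the quantifiers may range over it. For each
second-order formula $\psi$ we sort trees into finitely many \emph{types}, so that
the type of a tree decides $\psi$ and is itself determined by the colour of the
root and the number of immediate subtrees of each type. To handle
$\exists p.\psi$, we must find the types that a tree can be given by marking a
small set with $p$. Subtrees without marks are already understood, by induction.
The rest of the tree is well-founded, so its types are found by a \emph{least}
fixpoint computation.

This computation is modal on $\omega$-unravellings, where every successor comes in
infinitely many copies. There, one can give exactly $m(b)$ children the type $b$,
for all $b$ at once, if and only if
\[
\bigwedge_{m(b)>0}\Diamond(\text{$b$ is attainable})
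\;\wedge\;
\Box\bigvee_{m(b)=\infty}(\text{$b$ is attainable}).
\]
A finite set meets only finitely many immediate subtrees. For $\WMSO$, therefore,
the types under the box are types of unmarked trees, and the recursion passes
through diamonds only. This is the syntactic condition that defines $\muC$.

\subsection{Outline}

Section~\ref{s:prel} gives the definitions. Section~\ref{s:types} translates
second-order formulas into modal formulas, correctly on $\omega$-unravellings.
Section~\ref{s:fix} translates modal formulas into second-order formulas,
correctly on all LTSs. Section~\ref{s:bis} combines the two translations.

\subsection{Earlier work}

The two halves of Theorem~\ref{t:main} go back to~\cite{FVZ,CFVZ14}; see
also~\cite{Car}. The continuous fragment of $\muML$ is due to
Fontaine~\cite{Fon}. Blumensath~\cite{Blu} develops a general framework in which
variants of MSO on trees are characterised by automata and fixpoint logics. We
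know of no earlier proof of Theorem~\ref{t:main} that avoids automata. The
automata characterisations of~\cite{CFVZ}, which hold on arbitrary trees, are
separate results, and we do not reprove them.

Several of our ingredients are borrowed. The reduction to $\omega$-unravellings
is that of~\cite{JW}, and the formula displayed above is a variant of the familiar
cover modality. Computing types from the types of parts is the composition
method~\cite{She}. Moller and Rabinovich~\cite{MR}, building on~\cite{HT}, used
it to prove that $\mathrm{CTL}^*$ is the bisimulation-invariant fragment of
monadic path logic, and theirs is the closest precedent for our approach.
Blumensath and Wolf~\cite{BW} apply the method to bisimulation invariance on
finite systems. Our treatment of $\exists p$ is a subset construction, as for
finite trees~\cite{TW}. The observation that such a quantifier affects only a
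well-founded top part of a tree already drives the automata constructions
of~\cite{MSS,CFVZ}. Finally, the clause for $\mu$ in Section~\ref{s:fix} comes
from~\cite{CFVZ}; what we supply there is a direct correctness proof for both
logics at once.

\section{Preliminaries}\label{s:prel}

We treat the two halves of Theorem~\ref{t:main} together, reading $L$, $M$ and
``small'' according to the following table.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $L$ & $M$ & small\\ \hline
weak case & $\WMSO$ & $\muC$ & finite\\
noetherian case & $\NMSO$ & $\muD$ & noetherian
\end{tabular}
\end{center}

\subsection{Transition systems and trees}

Let $\sfP$ be a finite set of proposition letters. A \emph{$\sfP$-LTS} is a tuple
$\bbS=\langle T,R,\kappa,s_I\rangle$ with $R\subseteq T\times T$, a colouring
$\kappa\colon T\to\wp\sfP$ and a distinguished node $s_I\in T$. We write $R[s]$ for
the set of successors of $s$, and $\bbS[p\mapsto X]$ for the result of making the
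letter $p$ true exactly on $X$. A \emph{tree} is an LTS $\bbT$ in which every node
is the endpoint of exactly one path from the \emph{root} $s_I$. Its subtree at a
node $t$ is $\bbT.t$, and a \emph{branch} is an infinite path from the root.

A \emph{bisimulation} between two LTSs is a relation such that related nodes have
the same colour, and each successor of either node is related to a successor of
the other. Two LTSs are \emph{bisimilar} if some bisimulation relates their
distinguished nodes.

The \emph{$\omega$-unravelling} $\bbS^\omega_s$ of $\bbS$ at $s$ is the tree of all
sequences $s(t_1,i_1)\cdots(t_n,i_n)$ with $n\ge0$, $sRt_1R\cdots Rt_n$ and
$i_1,\dots,i_n\in\omega$. Edges are one-step extensions, and a sequence has the
colour of its last state. Thus the children of the root are indexed by
$R[s]\times\omega$, and the subtree at $(t,i)$ is a copy of $\bbS^\omega_t$. The
map sending a sequence to its last state is a bisimulation, so $\bbS$ is
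bisimilar to $\bbS^\omega:=\bbS^\omega_{s_I}$.

\subsection{The modal $\mu$-calculus and its two fragments}

The formulas of $\muML$ are given by
\[
\phi::=q\mid\neg q\mid\phi\vee\phi\mid\phi\wedge\phi\mid\Diamond\phi\mid\Box\phi
\mid\mu p.\phi\mid\nu p.\phi,
\]
where bound variables are not negated. Here and in second-order formulas, bound
variables are renamed whenever needed to keep them fresh. The semantics is
standard and invariant under bisimulation. We write $\ext{\phi}^{\bbS}$ for the
set of nodes satisfying $\phi$, and $\bbS\Vdash\phi$ if $s_I$ is among them. Empty
disjunctions and conjunctions are $\bot:=\mu x.x$ and $\top:=\nu x.x$.

\begin{definition}
For a set $\sfQ$ of letters, the fragment $\Frag_\sfQ$ is generated by
\[
\phi::=q\mid\psi\mid\phi\vee\phi\mid\phi\wedge\phi\mid\Diamond\phi\mid\mu p.\phi',
\]
together with the clause $\Box\phi$ in the noetherian case only. Here $q\in\sfQ$,
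the formula $\psi\in\muML$ has no free letter in $\sfQ$, and
$\phi'\in\Frag_{\sfQ\cup\{p\}}$. The dual fragment is obtained by exchanging
$\Diamond$ with $\Box$ and $\mu$ with $\nu$ in this grammar. The logic $M$
consists of the formulas in which every subformula $\mu p.\phi$ has
$\phi\in\Frag_{\{p\}}$, and every subformula $\nu p.\phi$ has $\phi$ in the dual of
$\Frag_{\{p\}}$.
\end{definition}

In~\cite{CFVZ}, $\Frag_\sfQ$ is called $\mathtt{Con}_\sfQ$ in the weak case and
$\mathtt{Noe}_\sfQ$ in the noetherian case. Call the operators of its grammar
\emph{$\mu$-permitted}, and their duals \emph{$\nu$-permitted}. Unwinding the
definition, a formula lies in $M$ iff only $\eta$-permitted operators stand
between a binder $\eta p$ and the occurrences of $p$ that it binds. It follows
that $M$ is closed under replacing a free letter by $\bot$ and its negation by
$\top$. It is also closed under negation, where $\neg\phi$ is formed by dualising
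all operators and complementing the literals of free letters.

\begin{lemma}\label{l:bekic}
Let $\delta_1,\dots,\delta_k\in M$ have their free letters in
$\sfP\uplus\{x_1,\dots,x_k\}$. Suppose that the unknowns $x_j$ occur unnegated and
only under $\mu$-permitted operators. Then each component of the least solution
of the system $(x_i=\delta_i)_{i\le k}$ is defined, in all $\sfP$-LTSs, by a
formula of $M$ with free letters in $\sfP$.
\end{lemma}

\begin{proof}
Beki\'c's principle~\cite[Section 1.4]{AN} says that the least solution of a
monotone system can be found by elimination: replace $x_k$ by $\mu x_k.\delta_k$ in
the other equations, take the least solution of the smaller system, and
substitute it into $\mu x_k.\delta_k$. This procedure only binds unknowns by $\mu$
and substitutes formulas for unknowns. Both operations preserve the class of
$M$-formulas in which the unknowns occur unnegated and only under $\mu$-permitted
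operators.
\end{proof}

\subsection{Monadic second-order logics}

\begin{definition}\label{d:noeth}
An \emph{$s$-bundle} in an LTS is a nonempty set of finite paths starting at $s$
that is closed under nonempty prefixes and has no infinite ascending chain in the
prefix order. A set of nodes is \emph{noetherian} if some bundle \emph{covers} it,
that is, each of its elements lies on a path of that bundle.
\end{definition}

Closure under prefixes is left implicit in~\cite{CFVZ}. It is presupposed by the
description given there of the noetherian subsets of a tree, and the theorem is
false without it (Remark~\ref{r:prefix}).

The formulas of $L$ are given by
\[
\phi::=\here{p}\mid p\sqsubseteq q\mid R(p,q)\mid\neg\phi\mid\phi\vee\phi\mid
\exists p.\phi .
\]
The atomic formulas say, respectively, that $p$ holds exactly at $s_I$, that every
$p$-node is a $q$-node, and that every $p$-node has a successor that is a
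$q$-node. We put $\bbS\models\exists p.\phi$ iff $\bbS[p\mapsto X]\models\phi$ for
some small $X$. Free letters may denote arbitrary sets.

For a set $X$ of nodes of a tree $\bbT$, let $X_t$ be the part of $X$ in $\bbT.t$.

\begin{lemma}\label{l:trees}
Let $X$ be a set of nodes of a tree $\bbT$.
\begin{enumerate}[(1)]
\item If $X$ is small, then every branch contains a node $t$ with $X_t=\nada$.
\item $X$ is small iff $X_t$ is small in $\bbT.t$ for every child $t$ of the root
and, in the weak case, only finitely many of these sets are nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
The weak case is clear. In the noetherian case, both items follow once we show
that $X$ is noetherian iff the set $U=\{t\mid X_t\ne\nada\}$ contains no branch.
If $U$ contains none, then the paths from the root to the nodes of
$U\cup\{s_I\}$ form a bundle covering $X$. Conversely, let an $s$-bundle cover $X$.
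Every node of $U$ is then an ancestor of $s$ or the endpoint of a path of the
bundle. So a branch inside $U$ would give an infinite ascending chain in the
bundle.
\end{proof}

\section{Types for $\WMSO$ and $\NMSO$}\label{s:types}

This section proves the harder direction of Theorem~\ref{t:main}, in the
following form.

\begin{theorem}\label{t:down}
For every $\phi\in L$ there is a formula $\phi^\Diamond\in M$ such that, for every
LTS $\bbS$,
\[
\bbS\Vdash\phi^\Diamond\quad\text{iff}\quad\bbS^\omega\models\phi .
\]
\end{theorem}

\subsection{Typings}

We count in $\Ninf=\mathbb{N}\cup\{\infty\}$, giving every infinite set the size
$\infty$. For a map $g\colon D\to H$ into a finite set, let $\#g\in\Ninf^H$ send
each $b\in H$ to the size of $g^{-1}(b)$.

\begin{definition}
A \emph{typing} over $\sfP$ is an isomorphism-invariant map $h$ from $\sfP$-trees
to a finite set $H$ of \emph{types}. The \emph{census} of a tree $\bbT$ is $\#g$,
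where $g(t)=h(\bbT.t)$ for the children $t$ of the root. We say that $h$
\begin{itemize}
\item is \emph{compositional} if there is a map
$F\colon\wp\sfP\times\Ninf^H\to H$ such that $h(\bbT)=F(c,m)$ whenever $\bbT$ has
root colour $c$ and census $m$;
\item is \emph{definable} if for each $a\in H$ there is a formula $\chi_a\in M$,
with free letters in $\sfP$, such that
$\ext{\chi_a}^{\bbS}=\{s\mid h(\bbS^\omega_s)=a\}$ for all $\sfP$-LTSs $\bbS$;
\item \emph{decides} a property of trees if that property has the form
$h(\bbT)\in K$ for some $K\subseteq H$.
\end{itemize}
A typing is \emph{good} if it is compositional and definable.
\end{definition}

The product $\bbT\mapsto(h_1(\bbT),h_2(\bbT))$ of two good typings is good. Indeed,
its census gives the census for each $h_i$ by summation, and the type $(a,b)$ is
defined by $\chi_a\wedge\chi_b$.

For $c\subseteq\sfP$, let
$\pi_c:=\bigwedge_{q\in c}q\wedge\bigwedge_{q\in\sfP\setminus c}\neg q$.

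\begin{lemma}\label{l:atomic}
There is a good typing over $\sfP$ that decides all atomic formulas over $\sfP$,
and decides for each $p\in\sfP$ whether $p$ holds at some node.
\end{lemma}

\begin{proof}
The \emph{view} of a node is the pair consisting of its colour and the set of
colours of its successors. Let the type of a tree be $(v,U)$, where $v$ is the
view of the root and $U$ is the set of views of the other nodes. This typing
clearly decides the stated properties.

It is compositional: if $(v',U')$ ranges over the types of the immediate subtrees,
then $v$ is determined by the root colour and the views $v'$, and $U$ is the union
of the sets $\{v'\}\cup U'$.

It is also definable. A node of $\bbS^\omega_s$ has the same view as its last
state, and a view $u=(c,\Gamma)$ is defined by
$\theta_u:=\pi_c\wedge\bigwedge_{d\in\Gamma}\Diamond\pi_d\wedge
\Box\bigvee_{d\in\Gamma}\pi_d$. So the condition $v=u$ is expressed by $\theta_u$,
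and the condition $u\in U$ by $\Diamond\mu x.(\theta_u\vee\Diamond x)$. Each type is
a Boolean combination of these $M$-formulas.
\end{proof}

\subsection{Closure under projection}

Fix a letter $p\notin\sfP$ and a good typing $h$ over $\sfP\cup\{p\}$, with $H$, $F$
and $\chi_a$ as in the definition. Assume that $h$ decides whether $p$ holds
somewhere, say by the set $H^+\subseteq H$ of \emph{marked} types. Abbreviate
$\bbT[p\mapsto X]$ to $\bbT[X]$, so that $h(\bbT[X])$ is marked iff $X\ne\nada$.

\begin{definition}
The \emph{projection} of $h$ is the typing over $\sfP$, with types in $\wp H$, given
by
\[
\hE(\bbT):=\{h(\bbT[X])\mid X\text{ is small in }\bbT\}.
\]
In the weak case, $m\in\Ninf^H$ is \emph{admissible} if $m(b)<\infty$ for all
marked $b$. In the noetherian case every $m$ is admissible.
\end{definition}

We shall show that $\hE$ is good. Both requirements come from the next lemma.

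\begin{lemma}\label{l:glue}
Let $\bbT$ be a $\sfP$-tree with root colour $c$, and let $D$ be the set of children
of its root.
\begin{enumerate}[(1)]
\item Let $X$ be small, and put $g(t):=h((\bbT.t)[X_t])$ for $t\in D$. Then
$g(t)\in\hE(\bbT.t)$ for all $t$, $\#g$ is admissible, and
$h(\bbT[X])=F(c',\#g)$ for some $c'\in\{c,c\cup\{p\}\}$.
\item Conversely, let $g\colon D\to H$ satisfy $g(t)\in\hE(\bbT.t)$ for all $t$, let
$\#g$ be admissible, and let $c'\in\{c,c\cup\{p\}\}$. Then
$F(c',\#g)\in\hE(\bbT)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\#g$ is the census of $\bbT[X]$, and $g(t)$ is marked iff $X_t\ne\nada$. So
the claim follows from Lemma~\ref{l:trees}(2) and the compositionality of $h$.

For (2), choose for each $t\in D$ a small set $X_t$ in $\bbT.t$ with
$h((\bbT.t)[X_t])=g(t)$. Let $X$ be the union of these sets, with the root added if
$p\in c'$. By admissibility and Lemma~\ref{l:trees}(2), $X$ is small. The tree
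$\bbT[X]$ has root colour $c'$ and census $\#g$, so its type is $F(c',\#g)$.
\end{proof}

\begin{proposition}\label{p:comp}
The typing $\hE$ is compositional.
\end{proposition}

\begin{proof}
Say that $m\in\Ninf^H$ \emph{refines} $n\in\Ninf^{\wp H}$ if there are numbers
$k(A,b)\in\Ninf$, for $b\in A\subseteq H$, such that
\begin{equation}\label{e:refine}
\sum_{b\in A}k(A,b)=n(A)\ \text{ for all }A,
\qquad
\sum_{A\ni b}k(A,b)=m(b)\ \text{ for all }b.
\end{equation}
Let $\bbT$ have root colour $c$ and census $n$ for $\hE$. The refinements of $n$ are
exactly the functions $\#g$, where $g(t)\in\hE(\bbT.t)$ for all children $t$ of the
root. Indeed, given $g$, let $k(A,b)$ count the children with $\hE(\bbT.t)=A$ and
$g(t)=b$. Given $k$, partition the $n(A)$ children with $\hE(\bbT.t)=A$ into parts
of sizes $k(A,b)$, and let $g$ take the value $b$ on the corresponding part. By
Lemma~\ref{l:glue}, therefore, $\hE(\bbT)$ equals
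\begin{equation}\label{e:FE}
F^\exists(c,n):=\{F(c',m)\mid c'\in\{c,c\cup\{p\}\},\
m\text{ is admissible and refines }n\}.\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{p:def}
The typing $\hE$ is definable.
\end{proposition}

\begin{proof}
For a $\sfP$-LTS $\bbS$ and $a\in H$, put $W_a:=\{s\mid a\in\hE(\bbS^\omega_s)\}$.
Since $M$ is closed under Boolean operations, it suffices to define each $W_a$ by
an $M$-formula that does not depend on $\bbS$.

If $b$ is unmarked, then $s\in W_b$ iff $h(\bbS^\omega_s[\nada])=b$. Hence $W_b$ is
defined by $\xi_b:=\chi_b[\bot/p]$. If $b$ is marked, let $\xi_b$ be a fresh unknown
$x_b$. For $m\in\Ninf^H$ put
\[
\nabla_m:=\bigwedge_{m(b)>0}\Diamond\xi_b\;\wedge\;\Box\bigvee_{m(b)=\infty}\xi_b ,
\]
and consider the system of equations $x_a=\delta_a$, for $a\in H^+$, where
\begin{equation}\label{e:system}
\delta_a:=\bigvee\{\pi_{c\setminus\{p\}}\wedge\nabla_m\mid
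c\subseteq\sfP\cup\{p\},\ m\text{ admissible},\ F(c,m)=a\}.
\end{equation}
This disjunction is finite, because $\nabla_m$ depends only on two subsets of $H$.
In the weak case, admissibility ensures that no unknown occurs under a box. Thus
Lemma~\ref{l:bekic} applies in both cases, and it remains to prove that
$(W_a)_{a\in H^+}$ is the least solution of the system.

\medskip\noindent\emph{The meaning of the equations.}
Interpret the unknowns $x_b$ by arbitrary sets $Z_b\subseteq T$, and put $Z_b:=W_b$
for unmarked $b$. Then $\xi_b$ denotes $Z_b$ for every $b\in H$. A
\emph{$Z$-choice at $s$} is a map $g\colon R[s]\times\omega\to H$ such that
$t\in Z_{g(t,i)}$ for all $(t,i)$. We claim that $s$ satisfies $\nabla_m$ iff there
is a $Z$-choice $g$ at $s$ with $\#g=m$.

Such a $g$ provides witnesses for the diamonds. Moreover, for each $t\in R[s]$
some type $b$ equals $g(t,i)$ for infinitely many $i$. Then $m(b)=\infty$ and
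$t\in Z_b$, so the box holds too. Conversely, let $s$ satisfy $\nabla_m$. For the
types $b$ with $m(b)>0$, pick nodes $t_b\in R[s]\cap Z_b$ and pairwise disjoint
sets $I_b\subseteq\omega$ of size $m(b)$, and put $g(t_b,i):=b$ for $i\in I_b$.
Using the box, send each remaining pair $(t,i)$ to some $b$ with $m(b)=\infty$ and
$t\in Z_b$. This last step changes none of the counts, so $\#g=m$.

The claim gives the following description of $\delta_a$.
\begin{itemize}
\item[$(*)$] A node $s$ satisfies $\delta_a$ iff $a=F(c,\#g)$ for some
$c\in\{\kappa(s),\kappa(s)\cup\{p\}\}$ and some $Z$-choice $g$ at $s$ with $\#g$
admissible.
\end{itemize}

\noindent\emph{$W$ is a solution.}
For $Z=W$, Lemma~\ref{l:glue} applied to $\bbS^\omega_s$ says that the condition in
$(*)$ holds iff $s\in W_a$.

\medskip\noindent\emph{$W$ is below every solution $Z$.}
Call $(s,X)$ \emph{bad} if $X$ is small in $\bbS^\omega_s$ and $s\notin Z_a$, where
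$a=h(\bbS^\omega_s[X])$. We must show that there is no bad pair. Suppose that
$(s,X)$ is bad. Then $s\in W_a\setminus Z_a$, so $a$ is marked and $X\ne\nada$. View
the part $X_{(t,i)}$ of $X$ as a small subset of $\bbS^\omega_t$, and put
$g(t,i):=h(\bbS^\omega_t[X_{(t,i)}])$. If $g$ were a $Z$-choice at $s$, then by
Lemma~\ref{l:glue}(1) and $(*)$ the node $s$ would satisfy $\delta_a$, and so would
lie in $Z_a$. Hence $t\notin Z_{g(t,i)}$ for some $(t,i)$, which means that
$(t,X_{(t,i)})$ is bad as well. Repeating this step yields a branch of
$\bbS^\omega_s$ with $X_u\ne\nada$ at each of its nodes $u$. This contradicts
Lemma~\ref{l:trees}(1).
\end{proof}

\subsection{From second-order formulas to modal formulas}

\begin{proof}[Proof of Theorem~\ref{t:down}]
We show by induction on $\phi$ that, for every finite $\sfP$ containing its free
letters, some good typing over $\sfP$ decides $\phi$. Atomic formulas are covered
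by Lemma~\ref{l:atomic}. For a negation we keep the typing, and for a disjunction
we take a product.

Let $\phi=\exists p.\psi$ with $p\notin\sfP$, and take a good typing $h$ over
$\sfP\cup\{p\}$ that decides $\psi$. After forming the product with the typing of
Lemma~\ref{l:atomic}, we may assume that $h$ also decides whether $p$ holds
somewhere. Then $\hE$ is good by Propositions~\ref{p:comp} and~\ref{p:def}. If $h$
decides $\psi$ by the set $K$, then $\bbT\models\phi$ iff $\hE(\bbT)$ meets $K$, so
$\hE$ decides $\phi$. This completes the induction.

Finally, if a good typing decides $\phi$ by the set $K$, put
$\phi^\Diamond:=\bigvee_{a\in K}\chi_a$.
\end{proof}

\section{Fixpoints and small sets}\label{s:fix}

We turn to the converse direction, where the models need not be trees.

\begin{theorem}\label{t:up}
Every formula of $M$ is equivalent, over all LTSs, to a formula of $L$.
\end{theorem}

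The point is that membership of a node in a least fixpoint of $M$ can always be
verified inside a small set.

\subsection{Supported maps}

Fix an LTS $\bbS$. Call a set \emph{$s$-small} if it is finite (in the weak case)
or covered by an $s$-bundle (in the noetherian case). Subsets and finite unions
of $s$-small sets are $s$-small. So are the sets $\{s\}$ and $\{t\}$ for
$t\in R[s]$, and in the noetherian case so is $R[s]$.

\begin{lemma}\label{l:union}
If $X$ is $s$-small and $Y_t$ is $t$-small for each $t\in X$, then
$X\cup\bigcup_{t\in X}Y_t$ is $s$-small.
\end{lemma}

\begin{proof}
The weak case is trivial. In the noetherian case, let the $s$-bundle $B$ cover $X$
and the $t$-bundle $B_t$ cover $Y_t$. Add to $B$ all paths obtained by continuing a
path of $B$ that ends in some $t\in X$ with a path of $B_t$. The resulting set $B'$
is closed under prefixes and covers the union. An infinite path has only finitely
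many prefixes in $B$, and each of these has only finitely many continuations
along that path in the relevant $B_t$. So an infinite path has only finitely many
prefixes in $B'$, and hence $B'$ has no infinite ascending chain.
\end{proof}

For a tuple $\Yb$ of sets, let $\Yb\cap X$ denote the componentwise intersection
with $X$.

\begin{definition}
A map $G\colon(\wp T)^k\to\wp T$ is \emph{supported} if it is monotone and, whenever
$s\in G(\Yb)$, there is an $s$-small set $X$ with $s\in G(\Yb\cap X)$.
\end{definition}

\begin{lemma}\label{l:support}
Let $G(\Yb,Z)$ be supported. Fix $\Yb$, and for $X\subseteq T$ put
$Z_X:=\mu Z.\bigl(X\cap G(\Yb\cap X,Z)\bigr)$.
\begin{enumerate}[(1)]
\item $Z_X\subseteq\mu Z.G(\Yb\cap X,Z)\subseteq\mu Z.G(\Yb,Z)$ for every $X$.
\item If $s\in\mu Z.G(\Yb,Z)$, then $s\in Z_X$ for some $s$-small $X$.
\end{enumerate}
In particular, the map $\Yb\mapsto\mu Z.G(\Yb,Z)$ is supported.
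\end{lemma}

\begin{proof}
Item (1) holds by monotonicity, which also shows that $Z_X$ grows with $X$. For
(2), let $U$ be the set of all $s$ that lie in $Z_X$ for some $s$-small $X$. It
suffices to prove $G(\Yb,U)\subseteq U$.

Let $s\in G(\Yb,U)$. Choose an $s$-small set $X^0$, containing $s$, such that
$s\in G(\Yb\cap X^0,U\cap X^0)$. For each $t\in U\cap X^0$ choose a $t$-small set
$X^t$ with $t\in Z_{X^t}$. By Lemma~\ref{l:union}, the union $X$ of $X^0$ and all the
$X^t$ is $s$-small. Since $U\cap X^0\subseteq Z_X$, we get
$s\in X\cap G(\Yb\cap X,Z_X)=Z_X$. Thus $s\in U$.
\end{proof}

\begin{proposition}\label{p:frag}
Let $\sfQ$ be finite and $\phi\in\Frag_\sfQ$. Then $\ext{\phi}^{\bbS}$ is a supported
function of the interpretations of the letters in $\sfQ$.
\end{proposition}

\begin{proof}
We use induction on the grammar; monotonicity is clear in each case. Let $s$
satisfy $\phi$. If $\phi$ is a letter of $\sfQ$, or has no free letter in $\sfQ$,
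take $X=\{s\}$. For a disjunction take the set given for a true disjunct, and for
a conjunction take the union of the two given sets. For $\Diamond\psi$, pick a
successor $t$ satisfying $\psi$ and take the $t$-small set given for it. For
$\Box\psi$, which arises only in the noetherian case, take the union of the sets
given for all $t\in R[s]$. In both modal cases the set is $s$-small by
Lemma~\ref{l:union}. The case of $\mu p.\psi$ is Lemma~\ref{l:support}.
\end{proof}

\subsection{From modal formulas to second-order formulas}

The empty set and all singletons are small. So $\forall q.\,p\sqsubseteq q$ says
that $p$ is empty, and we can express that $p$ is a singleton: it is nonempty, and
every nonempty $q\sqsubseteq p$ satisfies $p\sqsubseteq q$. We may therefore use
individual variables $v,w$ in $L$, as letters whose quantifiers are relativised
to singletons. We write $p(v)$ for $v\sqsubseteq p$.

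\begin{proof}[Proof of Theorem~\ref{t:up}]
By induction on the size of $\phi\in M$, counting literals as atoms, we define a
formula $\phi^*(v)$ of $L$ that holds of exactly the nodes in $\ext{\phi}^{\bbS}$,
in every LTS $\bbS$. The theorem follows by taking
$\exists v\,(\here{v}\wedge\phi^*(v))$.

We put $q^*(v):=q(v)$, let the translation commute with the Boolean connectives,
and set
\begin{align*}
(\Diamond\phi)^*(v)&:=\exists w\,\bigl(R(v,w)\wedge\phi^*(w)\bigr),\\
(\Box\phi)^*(v)&:=\forall w\,\bigl(R(v,w)\to\phi^*(w)\bigr),\\
(\mu p.\phi)^*(v)&:=\exists q\,\forall p\,
\Bigl(\forall w\,\bigl((q(w)\wedge\phi^*(w))\to p(w)\bigr)\to p(v)\Bigr).
\end{align*}
The negation of a $\nu$-formula of $M$ is a $\mu$-formula of $M$ of the same size,
so we may translate that formula and negate the result.

Only the clause for $\mu$ needs an argument. The map
$G(Z):=\ext{\phi}^{\bbS[p\mapsto Z]}$ is supported, by Proposition~\ref{p:frag}. By
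the induction hypothesis, $(\mu p.\phi)^*$ holds of $s$ iff there is a small $X$ such
that $s$ lies in every small $Z$ with $X\cap G(Z)\subseteq Z$. The least set $Z$
satisfying this inclusion is $Z_X=\mu Z.(X\cap G(Z))$, and it is small because it
is contained in $X$. So $(\mu p.\phi)^*$ holds of $s$ iff $s\in Z_X$ for some small
$X$. By Lemma~\ref{l:support}, with $\Yb$ the empty tuple, this is equivalent to
$s\in\ext{\mu p.\phi}^{\bbS}$.
\end{proof}

\section{Expressiveness modulo bisimilarity}\label{s:bis}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every formula of $M$ is bisimulation invariant, and by Theorem~\ref{t:up} it is
equivalent to a formula of $L$. Conversely, let $\phi\in L$ be bisimulation
invariant. Since every LTS $\bbS$ is bisimilar to $\bbS^\omega$,
Theorem~\ref{t:down} gives
\[
\bbS\models\phi\quad\text{iff}\quad\bbS^\omega\models\phi
\quad\text{iff}\quad\bbS\Vdash\phi^\Diamond .
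\]
Thus $\phi$ is equivalent to the formula $\phi^\Diamond\in M$.
\end{proof}

\begin{remark}
Both translations are effective. For Theorem~\ref{t:up} this is evident. In
Theorem~\ref{t:down}, the only issue is to list the disjuncts
of~\eqref{e:system}. Along the induction we can compute, for all $c$ and $a$, a
first-order definition of $\{m\mid F(c,m)=a\}$ in the structure
$(\Ninf,+,0,\infty)$. The map $F$ of Lemma~\ref{l:atomic} only tests which entries
of $m$ are zero, products require only sums, and for projections the definition
is given by \eqref{e:refine} and~\eqref{e:FE}. This structure is interpretable in
Presburger arithmetic, so its theory is decidable. Hence we can decide which
pairs of sets $\{b\mid m(b)>0\}$ and $\{b\mid m(b)=\infty\}$ occur, with which
colours $c$, in~\eqref{e:system}.
\end{remark}

\begin{remark}\label{r:prefix}
Closure under prefixes cannot be dropped from Definition~\ref{d:noeth}. Consider
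the following bisimulation-invariant property: some infinite path from $s_I$
visits $q$ infinitely often and consists of $\neg r$-nodes that have an
$r$-successor. Without prefix closure, the nodes of such a path would form a
noetherian set. They are covered by the antichain of paths that follow the given
one for a while and then step to an $r$-node. The property would then be
definable in $\NMSO$, by asking for a set $X\ni s_I$ of $\neg r$-nodes with
$r$-successors, in which every node reaches a $q$-node in one or more steps within
$X$. Reachability within $X$ needs only quantifiers over subsets of $X$.

However, the property is not definable in $\muD$. Take the full binary tree with
an $r$-leaf attached to every node. The $q$-colourings that have the property form
a non-Borel set: the coding $(n_1,\dots,n_k)\mapsto0^{n_1}1\cdots0^{n_k}1$ reduces
to it the set of ill-founded trees on $\omega$, which is complete
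analytic~\cite[Section 27]{Kec}. On this tree, the noetherian sets of
Definition~\ref{d:noeth} are finite by K\"onig's lemma, so there are only countably
many of them. By Theorem~\ref{t:up}, every formula of $\muD$ therefore defines a
Borel set of colourings.
\end{remark}

\end{document}
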